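\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{On Recovering Degree Sequences from Subgraph Traces\\ and from Small Cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{trace} of a graph is the unlabeled subgraph that remains when every vertex is deleted independently with a fixed probability $p\in(0,1)$. Gandikota, Grootveld and Yang (2026) showed that $\exp(\widetilde O(n^{1/3}))$ traces determine the degree sequence of an $n$-vertex graph, and that $\Omega(n^2)$ traces are necessary. These bounds leave open whether polynomially many traces suffice.

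Our main result is that they do not: every algorithm needs $\exp(\Omega(n^{1/6}))$ traces, even when the graph is a forest of stars. We also find the sample complexity, up to a constant factor in the exponent, for forests and for planar graphs of maximum degree $\Delta$. Whenever $\log n\le\Delta\le n^{2/3-\eps}$, it is
\[
\exp\bigl(\Theta(\Delta^{1/4}\log^{3/4}n)\bigr).
\]
The upper bound lowers the previous exponent of $\Delta$ from $1/3$ to $1/4$, and a variant of it handles all forests with $\exp(\widetilde O(n^{1/5}))$ traces.

The lower bound builds on the pigeonhole argument in the Chebyshev basis that Cheng, Grigorescu, Li, Sudan and Zhu developed against $k$-mer-based algorithms for strings. We combine it with an estimate for shuffled independent samples, which extends it from a list of statistics to the entire trace distribution.

Finally, an elementary version of the counting argument gives two $n$-vertex forests with different degree sequences and the same multiset of $\ell$-vertex induced subgraphs, for $\ell=\Omega(n^{1/4}/\sqrt{\log n})$. This answers a question of Groenland, Johnston, Scott and Tan.
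\end{abstract}

\section{Introduction}

Which features of a graph can be recovered from its unlabeled induced subgraphs? The degree sequence is one of the oldest test cases. It has been studied in statistics, where the subgraphs are random samples of a network \cite{Fra80,ZKS15}, and in graph reconstruction, where all subgraphs of a given size are available \cite{Man74,Tay90,GJST25}. In both settings the known upper and lower bounds are exponentially far apart. We prove lower bounds of the right type for both.

Throughout, the deletion probability $p\in(0,1)$ is fixed and known, $q=1-p$, and constants may depend on $p$. Graphs are simple and have $n\ge2$ vertices. Logarithms are natural unless a base is shown.

\paragraph{Subgraph traces}
McGregor and Sengupta \cite{MS22} introduced the following graph analogue of string trace reconstruction.

\begin{definition}[Traces and sample complexity]
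A \emph{trace} of a graph $G$ is the isomorphism class of the subgraph induced by a random vertex set, which contains each vertex independently with probability $q$. Its distribution is denoted by $\D_G$. For a class $\mathcal C$ of $n$-vertex graphs, $T(\mathcal C)$ is the least $T$ for which some algorithm, given $T$ independent traces of any $G\in\mathcal C$, outputs the degree sequence of $G$ with probability at least $2/3$.
\end{definition}

Recovering the whole graph takes $\exp(\Theta(n))$ traces in the worst case \cite{MS22}. The degree sequence is easier. Gandikota, Grootveld and Yang \cite{GGY26} proved that the class of all graphs satisfies
\[
\Omega(n^2)\le T(\mathcal C)\le \exp\bigl(O(n^{1/3}\log^{2/3}n)\bigr).
\]
Their algorithm treats the observed degrees as samples from a mixture of binomial distributions and applies a result of \cite{KMMP21}. For graphs of maximum degree $\Delta\ge\log n$, that result gives $\exp(O(\Delta^{1/3}\log^{2/3}n))$.

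For strings, a similar gap between a polynomial and $\exp(O(n^{1/3}))$ \cite{DOS19,NP17} was recently narrowed from above, when Burudgunte, Valiant and Wang \cite{BVW26} showed that quasipolynomially many traces suffice. One might therefore expect the same for degree sequences. We show that no such improvement is possible.

\paragraph{Small cards}
The second setting has no randomness.

\begin{definition}[Deck]
The \emph{$\ell$-deck} of $G$ is the multiset of isomorphism classes of its $\ell$-vertex induced subgraphs, which are called \emph{cards}.
\end{definition}

Groenland, Johnston, Scott and Tan \cite{GJST25} showed that the $\ell$-deck determines the degree sequence when $\ell\ge\sqrt{2n\log(2n)}$. The known lower bounds are at most logarithmic in $n$ \cite{Man74,GJST25}, and they asked whether there is a lower bound of the form $n^{\eps}$.

\subsection{Our Contributions}

\paragraph{The sample complexity of the degree sequence}
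We begin with two upper bounds. The first is stated in terms of the \emph{spectral radius}, the operator norm of the adjacency matrix.

\begin{theorem}\label{thm:spectral}
Let $\lambda\ge1$, and let $\mathcal C$ be the class of $n$-vertex graphs of spectral radius at most $\lambda$. Then
\[
T(\mathcal C)\le\exp\bigl(O(\lambda^{1/2}\log^{3/4}n+\log n)\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:forest}
The class $\mathcal C$ of all $n$-vertex forests satisfies $T(\mathcal C)\le\exp(O(n^{1/5}\log^{4/5}n))$.
\end{theorem}

Our main result is a lower bound against arbitrary algorithms. A \emph{star forest} is a disjoint union of stars and isolated vertices.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ with the following property. Let $n$ and $\Delta\ge\log n$ be integers with $\Delta\ge1$ and $n\ge C\Delta^{3/2}$. Then there are $n$-vertex star forests $G,G'$ of maximum degree at most $\Delta$, with different degree sequences, such that
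\[
\tv(\D_G,\D_{G'})\le3\exp\bigl(-c\,\Delta^{1/4}\log^{3/4}(n/\Delta^{3/2})\bigr).
\]
\end{theorem}

Any class that contains $G$ and $G'$ has $T(\mathcal C)\ge1/(3\,\tv(\D_G,\D_{G'}))$. Taking $\Delta=\lfloor(n/C)^{2/3}\rfloor$ shows that \emph{recovering the degree sequence requires $\exp(\Omega(n^{1/6}))$ traces}. For smaller $\Delta$, the upper and lower bounds meet.

\begin{corollary}\label{cor:tight}
Fix $\eps>0$, let $n$ be large, and let $\Delta$ be an integer with $\log n\le\Delta\le n^{2/3-\eps}$. Then
\[
T(\mathcal C)=\exp\bigl(\Theta(\Delta^{1/4}\log^{3/4}n)\bigr)
\]
for each of the following classes of $n$-vertex graphs: forests of maximum degree at most $\Delta$, planar graphs of maximum degree at most $\Delta$, and graphs of spectral radius at most $\sqrt\Delta$.
\end{corollary}

\begin{proof}
All three classes contain the forests of Theorem~\ref{thm:main}, since a star with $d$ leaves has spectral radius $\sqrt d$. This gives the lower bound. A planar graph has an orientation with all out-degrees at most $5$. Its adjacency matrix is then $M+M^{\top}$, where $M$ is a $0/1$ matrix with row sums at most $5$ and column sums at most $\Delta$. Its spectral radius is therefore at most $2\sqrt{5\Delta}$, and Theorem~\ref{thm:spectral} gives the upper bound.
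\end{proof}

\paragraph{A polynomial lower bound for small cards}
The same family of graphs answers the question of \cite{GJST25}.

\begin{theorem}\label{thm:deck}
Let $n$, $\Delta\ge2$ and $\ell\ge1$ be integers with $n\ge(\Delta+2)^2/2$ and $(\ell+2)^2\le2(\Delta-1)/\log_2\Delta$. Then there are two $n$-vertex star forests of maximum degree at most $\Delta$ that have the same $\ell$-deck and different degree sequences. In particular, for large $n$, the $\ell$-deck does not determine the degree sequence when
\[
\ell\le 2n^{1/4}/\sqrt{\log_2n}.
\]
\end{theorem}

\begin{remark}
When the degrees are unrestricted, we do not determine the optimal powers of $n$. For traces, the power in the exponent now lies between $1/6$ and $1/5$ for forests, and between $1/6$ and $1/3$ for all graphs. For cards it lies between $1/4$ and $1/2$.
\end{remark}

\subsection{Overview of the techniques}

\paragraph{The lower bound}
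We start from the argument of Cheng, Grigorescu, Li, Sudan and Zhu \cite{CGLSZ23} for $k$-mer-based algorithms, which has two steps. They first restrict to a family of strings on which a single generating polynomial controls all the $k$-mer statistics. They then observe that only a few Chebyshev coordinates of this polynomial matter, and apply the pigeonhole principle to those coordinates.

We take the same two steps. Our family consists of star forests whose stars have between $D-W$ and $D$ leaves. Such a forest is described by one vector of multiplicities. We pigeonhole on the inner products of this vector with the first $k$ Chebyshev polynomials.

The new difficulty is that we must control every statistic of the trace. A trace amounts to a shuffled list of independent binomial samples, one for each star. If $\mu_1,\mu_2,\dots$ are their laws, then the law of the list is a polynomial in the tensor power sums $\sum_j\mu_j^{\otimes u}$. A single application of the pigeonhole principle makes these sums nearly agree for all $u\le R$, because their significant coordinates are polynomials of degree at most $k$ in the star size. To suppress the terms of order above $R$, we add many identical stars and expand around the average law. Centering in this way is an idea from the work of Han and Niles-Weed \cite{HN24} on permutation mixtures.

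\paragraph{The upper bounds}
The power sums with $u>1$ carry real information, and our algorithms use it. Let $P_G(z)=\sum_vz^{\deg v}$. The usual estimator for $P_G(e^{i\phi})$ looks at one vertex at a time and has size $\exp(O(\Delta\phi^2))$. Instead we put $w=e^{i\phi/R}$ and estimate the first $R$ elementary symmetric functions of the numbers $w^{\deg v}$. Newton's identities then give $P_G(w^R)$. When neighborhoods overlap little, the cost becomes $\exp(O(\Delta\phi^2/R+R\log n))$. The gain resembles the one obtained from grouped samples in mixture models \cite{RSS14}, although here the groups are not observed.

\subsection{Related work}

Pigeonhole constructions of small polynomials with restricted coefficients go back to Bloch and P\'olya \cite{BP32}. Borwein and Erd\'elyi \cite{BE97} developed them for arcs of the unit circle. The resulting lower bounds for strings in \cite{DOS19,NP17,CGLSZ23} apply to restricted kinds of algorithms. For unrestricted algorithms on strings, a lower bound of $n^{\Omega(\log\log n)}$ appears in \cite{OAI26}.

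Gandikota, Grootveld and Yang \cite{GGY26} also use a pigeonhole argument, to find different degree sequences whose first $\widetilde\Omega(\sqrt n)$ moments agree. This limits algorithms that use only those moments. It does not make the decks equal or the trace distributions close, since both depend on more than the degrees.

Manvel \cite{Man74} used star forests with binomial multiplicities to obtain equal decks. Theorem~\ref{thm:deck} replaces those multiplicities with a Bloch--P\'olya solution of the Prouhet--Tarry--Escott problem. Solutions of that problem have also been used to build trees that agree on truncated graph polynomials \cite{AMZ17}.

\subsection{Organization}
Section~\ref{sec:ub} contains the proofs of Theorems~\ref{thm:spectral} and~\ref{thm:forest}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:lb}, and Theorem~\ref{thm:deck} in Section~\ref{sec:deck}.

\section{Subgraph traces: the upper bounds}\label{sec:ub}

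It is enough to separate pairs of graphs. As in \cite{CGLSZ23}, maximum likelihood then recovers the answer with little loss.

\begin{lemma}\label{lem:mle}
Suppose that $\tv(\D_G,\D_{G'})\ge\tau>0$ whenever $G,G'\in\mathcal C$ have different degree sequences. Then $T(\mathcal C)\le\lceil4n^2/\tau^2\rceil$.
\end{lemma}

\begin{proof}
Output the degree sequence of a graph in $\mathcal C$ of maximum likelihood. Let $G$ be the source, and let $G'$ have a different degree sequence. By Markov's inequality, applied to the square root of the likelihood ratio, $G'$ is at least as likely as $G$ with probability at most
\[
\Bigl(\sum_H\sqrt{\D_G(H)\D_{G'}(H)}\Bigr)^T\le(1-\tau^2)^{T/2}\le e^{-2n^2}.
\]
A union bound over at most $2^{n^2}$ graphs finishes the proof.
\end{proof}

For the rest of this section, fix $n$-vertex graphs $G,G'$ with different degree sequences, and write
\[
f(z)=P_G(z)-P_{G'}(z)=\sum_{d\ge d_0}a_dz^d,\qquad a_{d_0}\ne0.
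\]
The coefficients are integers and $\sum_d|a_d|\le2n$. We need the following standard estimate (cf.\ \cite{BE97}).

\begin{lemma}\label{lem:arc}
For every $\rho\in(0,1]$ and every integer $R\ge1$, there is $\phi$ with $|\phi|\le\pi/R$ and $|f(\rho e^{i\phi})|\ge\rho^{d_0}(2n)^{-R}$.
\end{lemma}

\begin{proof}
Let $g(z)=f(z)/z^{d_0}$ and $\omega=e^{2\pi i/R}$. The product $\prod_{j<R}g(\omega^jz)$ has modulus at least $1$ at $z=0$, and hence at some $z$ with $|z|=\rho$. One of the points $\omega^jz$ has argument in $[-\pi/R,\pi/R]$. The factors at the other points have modulus at most $2n$.
\end{proof}

\subsection{Estimating elementary symmetric functions}

Fix $w\in\mathbb C$ with $0<|w|\le1$, and put $z_a=(w^a-p)/q$ for $a\ge0$. For a graph $H$ and a set $S\subseteq V(H)$, let $a(v,S)$ be the number of neighbors of $v$ in $S$. Define
\[
\Psi_r(H)=q^{-r}\sum_{S\subseteq V(H),\ |S|=r}\ \prod_{v\in S}w^{a(v,S)}\prod_{v\in V(H)\setminus S}z_{a(v,S)}.
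\]
This depends only on the isomorphism class of $H$, so it can be computed from a trace.

\begin{lemma}\label{lem:newton}
Suppose that $|\Psi_r(H)|\le Z$ for $1\le r\le R$ and for all induced subgraphs $H$ of $G$ or $G'$. Then
\[
\tv(\D_G,\D_{G'})\ge\frac{|f(w^R)|}{2Z(3n)^R}.
\]
\end{lemma}

\begin{proof}
Fix $S\subseteq V(G)$ with $|S|=r$. This set survives with probability $q^r$. Independently, each $v\notin S$ contributes a factor with expectation $p+qz_{a(v,S)}=w^{a(v,S)}$. Since $\sum_{v\in V(G)}a(v,S)=\sum_{u\in S}\deg u$, we obtain
\[
\E_{H\sim\D_G}\Psi_r(H)=\sum_{|S|=r}\prod_{u\in S}w^{\deg u}=:E_r .
\]
Let $M_s=P_G(w^s)$ be the $s$th power sum of the numbers $w^{\deg u}$, and define $E_r',M_s'$ in the same way from $G'$. Then
\[
\delta:=\max_{r\le R}|E_r-E_r'|\le2Z\,\tv(\D_G,\D_{G'}).
\]
Newton's identities state that $M_s=\sum_{j=1}^{s-1}(-1)^{j-1}E_jM_{s-j}+(-1)^{s-1}sE_s$. We have $|E_j|\le n^j$ and $|M_j'|\le n$. By induction on $s\le R$,
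\[
|M_s-M_s'|\le\sum_{j=1}^{s-1}n^j\,\delta(3n)^{s-j}+sn\delta\le\tfrac12\delta(3n)^s+sn\delta\le\delta(3n)^s.
\]
The lemma follows because $M_R-M_R'=f(w^R)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:spectral} and~\ref{thm:forest}}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Let $R=\lceil(\lambda^2/\log n)^{1/4}\rceil$. Take $\phi$ from Lemma~\ref{lem:arc} with $\rho=1$, and set $\theta=\phi/R$ and $w=e^{i\theta}$. Then $|\theta|\le\pi/R^2$ and $|f(w^R)|\ge(2n)^{-R}$. Moreover,
\[
|z_a|^2=1+\frac{2p(1-\cos a\theta)}{q^2}\le\exp\bigl(pa^2\theta^2/q^2\bigr).
\]
If $A$ is the adjacency matrix of $G$ or $G'$ and $|S|=r\le R$, then
\[
\theta^2\sum_va(v,S)^2=\theta^2\norm{A\mathbf 1_S}_2^2\le\frac{\pi^2\lambda^2}{R^3}\le\pi^2R\log n.
\]
There are at most $n^r$ sets $S$, so Lemma~\ref{lem:newton} applies with $Z=n^{O(R)}$. Thus $\tv(\D_G,\D_{G'})\ge n^{-O(R)}$. Since $R\log n\le\lambda^{1/2}\log^{3/4}n+\log n$, Lemma~\ref{lem:mle} gives the theorem.
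\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
We may assume that $n$ is large. Let $G,G'$ be forests and let $R=\lceil(n/\log n)^{1/5}\rceil$. By Lemma~\ref{lem:mle}, it suffices to show that $\tv(\D_G,\D_{G'})\ge n^{-O(R)}$.

\textbf{Case 1:} $d_0\le R^4\log n$.

Put $\theta_0=\pi/R^2$ and $\rho_0=1-p\theta_0^2/q$. For large $n$ we have $\rho_0\ge\max\{p,1/2\}$. Apply Lemma~\ref{lem:arc} with $\rho=\rho_0^R$, and set $w=\rho_0e^{i\phi/R}$. Then
\[
|f(w^R)|\ge\rho_0^{Rd_0}(2n)^{-R}=\exp\bigl(-O(d_0/R^3)\bigr)(2n)^{-R}\ge n^{-O(R)}.
\]
Since $0\le\rho_0-p\le q$,
\[
|w-p|^2=(\rho_0-p)^2+2p\rho_0\bigl(1-\cos(\phi/R)\bigr)\le q(\rho_0-p)+p\theta_0^2=q^2.
\]
Hence $z_0=1$, $|z_1|\le1$, and $|z_a|\le2/q$ for every $a$. Given $S$ of size $r$, let $Y$ be the set of vertices outside $S$ with at least two neighbors in $S$. Counting edges in the forest on $S\cup Y$ gives $2|Y|\le r+|Y|$, so $|Y|\le r$. Therefore Lemma~\ref{lem:newton} applies with $Z=(2n/q^2)^R$, and the claim follows.

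\textbf{Case 2:} $d_0>R^4\log n$.

A forest has at most $2n/d_0$ vertices of degree at least $d_0$. Thus $f$ has $s\le4n/d_0\le4R$ nonzero coefficients. Vandermonde matrices are invertible, so the integer $\sum_da_d\binom dj$ is nonzero for some $j<s$. The statistic $\sum_{v\in V(H)}\binom{\deg_Hv}{j}$ takes values in $[0,n^{j+1}]$, and its mean under $\D_G$ is $q^{j+1}\sum_{v\in V(G)}\binom{\deg_Gv}{j}$. Its means under $\D_G$ and $\D_{G'}$ therefore differ by at least $q^{j+1}$. This gives $\tv(\D_G,\D_{G'})\ge(q/n)^{4R}$.
\end{proof}

\section{A lower bound for all algorithms: Proof of Theorem~\ref{thm:main}}\label{sec:lb}

We derive the theorem from two lemmas, which are proved afterwards. Both use the following notation.

Let $\nu$ be a distribution of full support on a finite set $\Omega$. For $h\colon\Omega^r\to\mathbb R$, write
\[
\norm h_\nu^2=\sum_{x\in\Omega^r}\frac{h(x)^2}{\nu^{\otimes r}(x)}.
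\]
By Cauchy--Schwarz, $\norm h_{\ell_1}\le\norm h_\nu$. For symmetric functions $g$ on $\Omega^r$ and $h$ on $\Omega^s$, let $gh$ be the average of $g\otimes h$ over all permutations of the $r+s$ coordinates. This product is bilinear, associative and commutative, and it satisfies
\begin{equation}\label{eq:submult}
\norm{gh}_\nu\le\norm g_\nu\norm h_\nu .
\end{equation}
For a distribution $\mu$ on $\Omega$ we have $\mu^u=\mu^{\otimes u}$. More generally, $\mu_1\mu_2\cdots\mu_m$ is the law of $m$ independent samples, one from each $\mu_j$, listed in a uniformly random order.

The first lemma compares two such laws through their power sums.

\begin{lemma}\label{lem:shuffle}
Let $\mu_1,\dots,\mu_m$ and $\mu_1',\dots,\mu_m'$ be distributions on $\Omega$ whose norms $\norm{\cdot}_\nu$ are at most $B$, with $\mu_j=\mu_j'=\nu$ for all $j>N$. Assume that $\rho:=16B\sqrt{N/m}\le1/2$. Suppose that, for some integer $1\le R\le N$ and some $\eta\le1$,
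\[
\Bigl\lVert\sum_j\mu_j^u-\sum_j(\mu_j')^u\Bigr\rVert_\nu\le\eta\qquad(1\le u\le R).
\]
Then $\norm{\mu_1\cdots\mu_m-\mu_1'\cdots\mu_m'}_{\ell_1}\le\eta+4\rho^{R+1}$.
\end{lemma}

The second lemma supplies binomial distributions that satisfy this hypothesis. Given an integer $D$, let $\beta_i$ denote $\mathrm{Bin}(D-i,q)$, viewed as a distribution on $\Omega=\{0,\dots,D\}$, and take $\nu=\beta_0$.

\begin{lemma}\label{lem:count}
There is a constant $K\ge4$ such that the following holds for all integers $L\ge1$ and $D\ge KL$. There exist integers $k,W$ and distinct vectors $b,b'\in\{0,\dots,2^L-1\}^{\{0,\dots,W\}}$ such that:
\begin{enumerate}
\item $20L\le k\le W\le\sqrt{DL}$ and $k\ge D^{1/4}L^{3/4}/K$.
\item $\sum_ib_i=\sum_ib_i'$ and $\sum_iib_i=\sum_iib_i'$.
\item $\norm{\beta_i}_\nu\le e^{L/2}$ for $0\le i\le W$.
\item $\norm{\sum_i(b_i-b_i')\beta_i^u}_\nu\le e^{-k/2}$ for $1\le u\le k/(20L)$.
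\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemmas~\ref{lem:shuffle} and~\ref{lem:count}]
Write $\Lambda=\log(n/\Delta^{3/2})$, so that $\log C\le\Lambda\le\log n\le\Delta$. We take $C\ge e^{2K}$. Let $D=\Delta$ and $L=\lceil\Lambda/(6K)\rceil$. Then $KL\le\Lambda/6+K\le D$, so Lemma~\ref{lem:count} applies. Set
\[
N=(W+1)2^L,\qquad m=\lceil256Ne^{3L}\rceil,\qquad R=\lfloor k/(20L)\rfloor .
\]

\emph{The forests.} To build $G$, take $b_i$ stars with $D-i$ leaves for each $0\le i\le W$. Then add stars with $D$ leaves until there are $m$ stars in total. Build $G'$ from $b'$ in the same way. By item 2, the two forests have equally many vertices. Since $N\le2\sqrt D\,e^{2L}$, this number is at most
\[
m(D+1)\le1028\,e^{5L}D^{3/2}\le1028\,e^5e^{5\Lambda/6}\Delta^{3/2}\le n,
\]
provided that $C$ is large enough. Add isolated vertices to both forests to reach $n$ vertices.

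As $b\ne b'$ and their sums agree, $b_i\ne b_i'$ for some $i\ge1$. We have $D-i\ge D/2\ge2$, so $G$ and $G'$ have exactly $b_i$ and $b_i'$ vertices of degree $D-i$, respectively. Hence their degree sequences differ.

\emph{Reduction to shuffled samples.} Let $\mu_j$ be the law of the number of surviving leaves of the $j$th star of $G$, and define $\mu_j'$ from $G'$. A trace of $G$ can be generated from a sample $(x_1,\dots,x_m)\sim\mu_1\cdots\mu_m$ as follows. Independently for each $j$, output a star with $x_j$ leaves with probability $q$, and output $x_j$ isolated vertices otherwise. Then include each padding vertex with probability $q$. The same procedure turns $\mu_1'\cdots\mu_m'$ into $\D_{G'}$. Therefore
\[
\tv(\D_G,\D_{G'})\le\tfrac12\norm{\mu_1\cdots\mu_m-\mu_1'\cdots\mu_m'}_{\ell_1}.
\]

\emph{The estimate.} We have $\mu_j=\mu_j'=\nu$ for $j>N$, and $1\le R\le N$. By items 3 and 4, Lemma~\ref{lem:shuffle} applies with $B=e^{L/2}$, $\eta=e^{-k/2}$ and $\rho\le e^{-L}$. It gives
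\[
\tv(\D_G,\D_{G'})\le\tfrac12e^{-k/2}+2e^{-L(R+1)}\le3e^{-k/20}.
\]
By item 1, $k=\Omega(\Delta^{1/4}\Lambda^{3/4})$, which proves the theorem.
\end{proof}

\subsection{Two facts about orthogonal polynomials}

The Chebyshev polynomial $T_j$ is defined by $T_j(\cos\theta)=\cos j\theta$. The following is the usual bound on Fourier cosine coefficients, applied to $Q(\cos\theta)$.

\begin{proposition}\label{prop:cheb}
If $Q=\sum_{j=0}^kc_jT_j$, then $|c_j|\le2\max_{x\in[-1,1]}|Q(x)|$ for every $j$.
\end{proposition}

We also need the expansion of $\beta_i$ in the Krawtchouk basis. Put $\kappa=q/p$.

\begin{proposition}\label{prop:kraw}
There are functions $\psi_0,\dots,\psi_D$ on $\{0,\dots,D\}$, orthonormal with respect to $\norm{\cdot}_\nu$, such that
\[
\beta_i=\sum_{t=0}^Dv_t(i)\psi_t\quad(0\le i\le D),\qquad\text{where}\quad v_t(x)=\kappa^{t/2}\binom Dt^{-1/2}\binom xt .
\]
\end{proposition}

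\begin{proof}
Let $X_1,\dots,X_D$ be independent Bernoulli variables of mean $q$, and let $J=\sum_jX_j$. The variables $\xi_j=(1-X_j)/p-1$ have mean $0$ and variance $\kappa$. Their $t$th elementary symmetric function depends only on $J$; call it $\sigma_t(J)$. These functions are orthogonal, and $\E\,\sigma_t(J)^2=\binom Dt\kappa^t$. Hence the functions $\psi_t=\nu\cdot\sigma_t/\sqrt{\binom Dt\kappa^t}$, where the product is pointwise, are orthonormal.

The product $\prod_{j\le i}(1+\xi_j)$ equals $p^{-i}$ if $X_1=\dots=X_i=0$, and equals $0$ otherwise. Therefore
\[
\frac{\beta_i(J)}{\nu(J)}=\E\Bigl[\prod_{j\le i}(1+\xi_j)\Bigm|J\Bigr]=\sum_t\binom it\frac{\sigma_t(J)}{\binom Dt}.
\]
In the last step we expanded the product. By symmetry, every product of $t$ distinct variables $\xi_j$ has conditional mean $\sigma_t(J)/\binom Dt$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}: pigeonholing Chebyshev coordinates}

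\begin{proof}
Set
\[
W=\Bigl\lfloor\sqrt{DL/(2\max\{1,\kappa\})}\Bigr\rfloor,\qquad k=\bigl\lfloor\sqrt{WL}/4\bigr\rfloor,\qquad N=(W+1)2^L.
\]
As $K\to\infty$, the ratios $W/L$, $k/L$ and $k/\log(W+1)$ tend to infinity, uniformly over $L\ge1$ and $D\ge KL$. So for a large enough $K$, item 1 holds, $W\le D/2$, and $N\le e^{k/10}$.

\emph{The counting step.} To each $b\in\{0,\dots,2^L-1\}^{\{0,\dots,W\}}$ assign the vector
\[
\Bigl(\sum_{i=0}^Wb_i\,T_j(2i/W-1)\Bigr)_{0\le j\le k}\in[-N,N]^{k+1}.
\]
Cover $[-N,N]$ by at most $2Ne^k+1\le e^{2k}$ intervals of length $e^{-k}$. The number of resulting boxes is at most
\[
e^{2k(k+1)}\le e^{4k^2}\le e^{WL/4}<2^{L(W+1)}.
\]
Hence two distinct vectors $b,b'$ land in the same box. Their difference $a=b-b'$ satisfies $\sum_i|a_i|\le N$ and
\[
\Bigl|\sum_ia_iT_j(2i/W-1)\Bigr|\le e^{-k}\qquad(0\le j\le k).
\]
The case $j=0$ forces the integer $\sum_ia_i$ to vanish. The case $j=1$ then gives $|\sum_iia_i|\le We^{-k}/2<1$. This proves item 2. By Proposition~\ref{prop:cheb}, every real polynomial $Q$ of degree at most $k$ satisfies
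\begin{equation}\label{eq:lowdeg}
\Bigl|\sum_ia_iQ(i)\Bigr|\le2(k+1)e^{-k}\max_{x\in[0,W]}|Q(x)|.
\end{equation}

\emph{The size of the coordinates.} For $t\le W$ and real $x\in[0,W]$, we have $\bigl|\binom xt\bigr|\le W^t/t!$ and $\binom Dt\ge(D/2)^t/t!$. Thus
\begin{equation}\label{eq:vt}
v_t(x)^2\le\frac{(2\kappa W^2/D)^t}{t!}\le\frac{L^t}{t!}.
\end{equation}
Also $v_t(i)=0$ when $i$ is an integer with $0\le i\le W<t$. Summing \eqref{eq:vt} over $t$ proves item 3.

\emph{Tensor powers.} Let $1\le u\le k/(20L)$. The functions $\psi_{t_1}\otimes\dots\otimes\psi_{t_u}$ are orthonormal. The coordinates of $\beta_i^u$ with respect to them are the values $v_{\mathbf t}(i)$, where $\mathbf t\in\{0,\dots,W\}^u$ and $v_{\mathbf t}=v_{t_1}\cdots v_{t_u}$. The polynomial $v_{\mathbf t}$ has degree $|\mathbf t|=t_1+\dots+t_u$. By \eqref{eq:vt} and the multinomial theorem,
\begin{equation}\label{eq:level}
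\sum_{|\mathbf t|=s}\ \max_{x\in[0,W]}v_{\mathbf t}(x)^2\le\frac{(uL)^s}{s!}.
\end{equation}
We split the coordinates of $\sum_ia_i\beta_i^u$ according to their degree. By \eqref{eq:lowdeg} and \eqref{eq:level}, those with $|\mathbf t|\le k$ have Euclidean norm at most
\[
2(k+1)e^{-k}e^{uL/2}\le2(k+1)e^{-39k/40}.
\]
By the triangle inequality and \eqref{eq:level}, those with $|\mathbf t|>k$ have Euclidean norm at most
\[
N\Bigl(\sum_{s>k}\frac{(uL)^s}{s!}\Bigr)^{1/2}\le N\Bigl(e^{-2k}\sum_{s\ge0}\frac{(e^2uL)^s}{s!}\Bigr)^{1/2}=N\exp\bigl(e^2uL/2-k\bigr)\le e^{-7k/10}.
\]
Since $k\ge20$, these two bounds sum to at most $e^{-k/2}$. This proves item 4.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shuffle}: expanding around the average}

\begin{proof}
We abbreviate $\norm{\cdot}_\nu$ to $\norm{\cdot}$. Every distribution has norm at least $1$, so $B\ge1$ and $N\le m/2$. Define
\[
\bar\mu=\frac1m\sum_j\mu_j,\qquad f_j=\mu_j-\bar\mu,\qquad f_j'=\mu_j'-\bar\mu .
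\]
Then $\bar\mu\ge\nu/2$ pointwise and $\norm{\bar\mu}\le B$. Let $E_r$ be the $r$th elementary symmetric polynomial of $f_1,\dots,f_m$ under the symmetrized product, and let $S_s=\sum_jf_j^s$. Define $E_r'$ and $S_s'$ from the $f_j'$. Expanding both products gives
\begin{equation}\label{eq:expand}
\mu_1\cdots\mu_m-\mu_1'\cdots\mu_m'=\sum_{r=1}^m\bar\mu^{\,m-r}(E_r-E_r').
\end{equation}

\emph{Step 1: orthogonality.} Each $f_j$ and $f_j'$ sums to zero over $\Omega$. So $h=E_r-E_r'$ sums to zero along each of its $r$ coordinates. The function $\bar\mu^{\,m-r}h$ is the average, over the $r$-subsets $I$ of $\{1,\dots,m\}$, of the tensor product that has $h$ on the coordinates in $I$ and $\bar\mu$ on all others. These $\binom mr$ functions are orthogonal with respect to $\norm{\cdot}_{\bar\mu}$, as one sees by summing over a coordinate in $I\setminus I'$. Each of them has norm $\norm h_{\bar\mu}\le2^{r/2}\norm h$. Since $\binom mr\ge(m/r)^r$, we conclude that
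\begin{equation}\label{eq:orth}
\norm{\bar\mu^{\,m-r}(E_r-E_r')}_{\ell_1}\le(2r/m)^{r/2}\norm{E_r-E_r'}.
\end{equation}

\emph{Step 2: the power sums.} Any distribution $\mu$ satisfies $\norm{\mu-\nu}^2=\norm\mu^2-1$. Hence $\norm{\bar\mu-\nu}\le NB/m$. It follows that $\norm{f_j}\le2B$ for $j\le N$ and $\norm{f_j}\le NB/m$ for $j>N$. The same bounds hold for $f_j'$. By \eqref{eq:submult},
\begin{equation}\label{eq:sums}
\sum_j\norm{f_j},\ \sum_j\norm{f_j'}\le3NB,\qquad\norm{S_s},\ \norm{S_s'}\le2N(2B)^s .
\end{equation}
For $s=1$, centering gives much more: $S_1=0$ and $\norm{S_1'}\le\eta\le1$. Finally, for $s\le R$ the binomial theorem gives
\[
S_s-S_s'=\sum_{u=1}^s\binom su(-\bar\mu)^{s-u}\Bigl(\sum_j\mu_j^u-\sum_j(\mu_j')^u\Bigr),
\]
and so
\begin{equation}\label{eq:diff}
\norm{S_s-S_s'}\le(1+B)^s\eta\le(2B)^s\eta .
\end{equation}

\emph{Step 3: the elementary symmetric polynomials.} Write $\Gamma_r=(4eB\sqrt{N/r})^r$. We claim that
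\begin{equation}\label{eq:claim}
\norm{E_r},\ \norm{E_r'}\le\Gamma_r\quad(r\ge1),\qquad\norm{E_r-E_r'}\le\eta\,\Gamma_r\quad(1\le r\le R).
\end{equation}
If $r>N$, then \eqref{eq:sums} gives $\norm{E_r}\le(3NB)^r/r!\le(3eBN/r)^r\le\Gamma_r$, and likewise for $E_r'$.

Now let $r\le N$. As formal power series in $x$,
\[
\sum_{r\ge0}E_rx^r=\exp\Phi(x),\qquad\Phi(x)=\sum_{s\ge1}(-1)^{s-1}S_s\frac{x^s}{s},
\]
and similarly for $E_r'$, with a series $\Phi'$ formed from the $S_s'$. Take $t=\sqrt{r/N}/(4B)$, so that $2Bt\le1/2$. By Step 2,
\[
\sum_{s\ge1}\max\{\norm{S_s},\norm{S_s'}\}\frac{t^s}{s}\le t+N\sum_{s\ge2}(2Bt)^s\le t+2N(2Bt)^2\le r .
\]
Replacing the coefficients of $\Phi$ and $\Phi'$ by their norms and using \eqref{eq:submult}, we obtain $\norm{E_r},\norm{E_r'}\le t^{-r}e^r=\Gamma_r$.

For the difference, we use the coefficientwise identity
\[
\exp\Phi-\exp\Phi'=\int_0^1(\Phi-\Phi')\exp\bigl(y\Phi+(1-y)\Phi'\bigr)\,dy .
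\]
Only the terms with $s\le r$ affect the coefficient of $x^r$. So for $r\le R$, the same estimate together with \eqref{eq:diff} yields
\[
\norm{E_r-E_r'}\le t^{-r}e^r\sum_{s=1}^r\norm{S_s-S_s'}\frac{t^s}{s}\le\eta\,\Gamma_r\sum_{s\ge1}2^{-s}=\eta\,\Gamma_r .
\]
This proves \eqref{eq:claim}.

\emph{Step 4: summation.} Since $4\sqrt2\,e<16$, we have $(2r/m)^{r/2}\Gamma_r\le\rho^r$. By \eqref{eq:orth} and \eqref{eq:claim}, the $\ell_1$-norm of \eqref{eq:expand} is at most
\[
\sum_{r=1}^R\eta\rho^r+\sum_{r>R}2\rho^r\le\eta+4\rho^{R+1}.\qedhere
\]
\end{proof}

\section{Small cards: Proof of Theorem~\ref{thm:deck}}\label{sec:deck}

Equal decks require exact agreement, so here we apply the pigeonhole principle to integer moments.

\begin{proof}[Proof of Theorem~\ref{thm:deck}]
For a set $U\subseteq\{2,\dots,\Delta\}$, the sum $\sum_{d\in U}d^j$ is an integer in $[0,\Delta^{j+1})$. The vector of these sums for $0\le j\le\ell$ therefore takes at most $\Delta^{(\ell+1)(\ell+2)/2}<2^{\Delta-1}$ values. Choose distinct sets $U,U'$ with the same vector.

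Let $G$ have one star with $d$ leaves for each $d\in U$, and define $G'$ from $U'$. The cases $j=0,1$ show that they have equally many vertices, and this number is at most $(\Delta+2)^2/2\le n$. Add isolated vertices to both to reach $n$. The degree sequences differ because $U\ne U'$.

To compare the decks, we record a vertex subset of a star by a monomial. A subset consisting of $j$ leaves is recorded as $x^j$, and one consisting of the center and $j$ leaves is recorded as $y_j$. Give $x$ weight $1$ and $y_j$ weight $j+1$. The subsets of a star with $d$ leaves are then enumerated by
\[
F_d=(1+x)^d+\sum_{j\ge0}\binom djy_j .
\]
The weight-$\ell$ part of $\prod_{d\in U}F_d$, multiplied by a factor $1+x$ for each padding vertex before taking that part, determines the $\ell$-deck of $G$.

The series $F_d$ has constant term $1$, and its weight-$t$ part is a polynomial in $d$ of degree at most $t$. Hence the weight-$t$ part of the formal logarithm $\log F_d$ is also a polynomial in $d$ of degree at most $t$. By the choice of $U$ and $U'$, the sums $\sum_{d\in U}\log F_d$ and $\sum_{d\in U'}\log F_d$ agree in all weights up to $\ell$. Exponentiating shows that $G$ and $G'$ have the same $\ell$-deck.

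For the last assertion, take $\Delta=\lfloor\sqrt{2n}\rfloor-2$. Then $2(\Delta-1)/\log_2\Delta=(4\sqrt2+o(1))\sqrt n/\log_2n$, and $4\sqrt2>4$.
\end{proof}

\begin{remark}
The dependence on $\Delta$ in Theorem~\ref{thm:deck} is optimal up to logarithmic factors, by the moment argument of \cite{GJST25}. The $\ell$-deck determines the number of stars with at most $\ell$ vertices, and hence $\sum_vQ(\deg v)$ for every polynomial $Q$ of degree less than $\ell$. Let two graphs of maximum degree at most $\Delta$ have different degree sequences, and use the notation $a_d,d_0$ of Section~\ref{sec:ub}. The polynomial $Q(d)=T_{\ell-1}(1-2(d-d_0-1)/\Delta)$ satisfies $|Q(d)|\le1$ for integers $d_0<d\le\Delta$, while $Q(d_0)\ge\frac12(1+2/\sqrt\Delta)^{\ell-1}$. Thus $\sum_da_dQ(d)\ne0$ once $\ell$ exceeds a constant multiple of $\sqrt\Delta\log n$, and the two $\ell$-decks differ.
\end{remark}

\end{document}
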